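\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ome}{\omega}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\bf Movement of hot spots and time-delayed hot spots on open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We locate, for large time, the spatial maximizers of solutions of the damped wave and heat equations on non-compact manifolds without symmetry. Under non-negative Ricci curvature and Euclidean volume growth, they approach a set independent of the data if the cross-sections of the cones at infinity have first eigenvalue greater than $2n$. This condition is sharp. Below $2n$ there are positively curved manifolds on which the maximizer of every solution with positive mass escapes at any prescribed rate $t^\gamma$, $0<\gamma<1/2$. For surfaces, the threshold is total curvature $\pi$.

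We also find the limit or the escape law on manifolds with a conical end, including the exterior of an arbitrary insulated obstacle.\\

\noindent{\it Keywords and phrases}. Hot spot, damped wave equation, heat kernel, Ricci curvature, cone at infinity, exterior domain.\\
2020 {\it Mathematics Subject Classification}: 58J35, 35B38, 35B40, 35L15, 53C21.
\end{abstract}

\section{Introduction}

Let $M$ be a connected, complete, non-compact Riemannian manifold of dimension $n\ge2$, and let $f$ and $g$ be smooth functions with compact support in its interior. We study the {\it damped wave equation}
\begin{equation}\label{DW}
\begin{cases}
(\pd_t^2-\De+\pd_t)u=0, & x\in M,\ t>0,\\
(u,\pd_tu)(x,0)=(f,g)(x), & x\in M,
\end{cases}
\end{equation}
together with the heat flow $P_th$ of $h:=f+g$. If $M$ has a boundary, every equation in this paper carries the Neumann condition. We assume
\[
m:=\int_Mh>0,
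\]
but $h$ may change sign.

The equation \eqref{DW} describes heat conduction with finite speed, and its solution approaches $P_th$. This is the {\it diffusion phenomenon} ([N, CH, RTY]). We let $u$ stand for either the solution of \eqref{DW} or $P_th$, and put
\[
\cH(t)=\{x\in M\mid u(x,t)=\max u(\cdot,t)\}.
\]
The points of $\cH(t)$ are the {\it time-delayed hot spots} in the first case and the {\it hot spots} in the second. Our results hold in both cases, so we use the shorter name.

Chavel and Karp [CK] began the study of $\cH(t)$ on Riemannian manifolds. For the heat equation in $\R^n$ with $h\ge0$, they proved that it converges to the centroid of $h$. Later work includes the following. Jimbo and Sakaguchi [JS] treated a half space and radial solutions outside a ball. Ishige [I1, I2] removed the symmetry of the data outside a ball. Ishige, Kabeya and Mukai [IKM] treated radial potentials. Sakata and Wakasugi [SW1] proved the centroid theorem for \eqref{DW} in $\R^n$, and considered $h=0$ in [SW2].

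The work closest to ours is Hatcher's [H] on the heat equation on an exact cone over a closed manifold $X$. Let $\lambda_1$ be the first positive eigenvalue of $X$. For generic data, hot spots escape if $\lambda_1<n-1$, converge if $\lambda_1=n-1$, tend to the vertex if $\lambda_1>n-1$, and reach it if $\lambda_1\ge2n$. Hatcher conjectured a similar result for truncated cones.

These results rest on an explicit kernel or on separation of variables. We are not aware of a corresponding result for a general manifold or a general obstacle. We treat two classes in which neither tool is available:
\begin{enumerate}
\item[(R)] $M$ has no boundary and non-negative Ricci curvature, or $M$ is the closure of an unbounded smooth convex domain in $\R^n$.
\item[(C)] Outside a compact set, $M$ is $(R_0,\infty)\times X$ with $X$ closed and connected. For some $\de>0$, its metric differs from the cone metric $dr^2+r^2g_X$ by a tensor whose $j$-th derivatives are $O(r^{-\de-j})$ for all $j\ge0$.
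\end{enumerate}
We prove the following.
\begin{enumerate}
\item[(1)] Assume (R) and Euclidean volume growth. If $\lambda_1>2n$ for the cross-section of every cone at infinity, then $\cH(t)$ approaches the minimum set of the solution of $\De V=1$ with quadratic growth. This set does not depend on the data. The same conclusion holds under (R) if the cones at infinity are half-lines (Theorem \ref{thmR}).
\item[(2)] Positive curvature alone does not confine hot spots. For every $n\ge2$, $\lambda_1\in(n-1,2n)$ and $\gamma\in(0,1/2)$, there is a complete metric of positive sectional curvature on $\R^n$ for which every solution eventually has exactly one hot spot, at distance asymptotic to a positive multiple of $t^\gamma$. Hot spots can also be unbounded when $\lambda_1=2n$ (Examples \ref{ex1} and \ref{ex2}). For non-flat surfaces of non-negative curvature, the total curvature forces confinement exactly when it exceeds $\pi$ (Corollary \ref{surf}).
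\item[(3)] Assume (C), and define $\al>0$ by $\al(\al+n-2)=\lambda_1$. For $\de>\min\{\al,2-\al\}$, hot spots approach a set independent of the data if $\al>1$, approach a generalized centroid if $\al=1$, and stay within $O(t^{(1-\al)/(2-\al)})$ if $\al<1$. For $\de<\min\{\al,2-\al\}$, they stay within $O(t^{(2-\al-\de)/(4-2\al)})$. Under explicit non-degeneracy conditions these orders are attained, and we compute the constant and the direction (Theorem \ref{thmC}).
\item[(4)] As applications, we determine the limit of hot spots outside any smooth insulated obstacle and confirm Hatcher's conjecture (Corollaries \ref{ext} and \ref{trunc}).
\end{enumerate}
These statements are new for the heat equation as well. In particular, (2) shows that the convergence to the vertex found in [H] is unstable in the whole range $n-1<\lambda_1<2n$.

The reason for the threshold is the following. At distances much smaller than $\sqrt t$, the normalized function $-u$ nearly solves $\De W=1$; radial solutions of such equations already appear in [IKM]. This equation determines $W$ up to a harmonic function of at most quadratic growth. If all such functions are constant, the geometry alone fixes the hot spots. If there is one of degree $\al<2$, an asymmetry of size $\ep$ at distance $R$ adds about $\ep R^{2-\al}$ times that function to $W$. Remote parts of $M$ can then dominate the data.

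The blow-down of heat kernels that we use goes back to [L, D, X]. Complete expansions of the heat kernel for smoothly conic ends are in [Sh], but we do not use them. We do not treat the Dirichlet condition, the borderline rate $\de=\min\{\al,2-\al\}$, or confinement for collapsed cones other than half-lines.

Section 2 decomposes the solution, and Section 3 states the preliminary estimates. Section 4 contains the main theorems and the examples, and Section 5 the applications. The appendices give the proofs for Section 3 and the facts about cones that we quote.\\

\noindent{\bf Notation.}
\begin{itemize}
\item Positive constants $c$ and $C$ may depend on $M$ and the data, but not on $x$ or $t$. The time $t$ is large unless it is the parameter of a kernel estimate.
\item We fix $o\in M$ and write $d(x)=d(x,o)$ and $\ome(t)=|B(o,\sqrt t)|^{-1}$.
\item The heat kernel is $p_t(x,y)$, and $\|\cdot\|$ is the supremum norm.
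\item We say that $\cH(t)$ {\it approaches} a set $A$ if $\sup_{x\in\cH(t)}d(x,A)\to0$.
\end{itemize}

\section{Decomposition of the solution}

\subsection{Estimates of the heat kernel}
In both classes, volume doubling and the scale-invariant Poincar\'e inequality hold ([LY, JLZ, GS]). Hence $P_t1=1$ and, for some $\ep_0\in(0,1]$ and all $k\ge0$ (see [SC]),
\begin{gather}
p_t(x,y)\ge\frac{c\,e^{-Cd(x,y)^2/t}}{|B(x,\sqrt t)|},\qquad
|\pd_t^kp_t(x,y)|\le\frac{C_k\,e^{-c\,d(x,y)^2/t}}{t^k|B(x,\sqrt t)|},\label{gauss}\\
|\pd_t^kp_t(x,y)-\pd_t^kp_t(x,o)|\le C_kt^{-k}\ome(t)\big(d(y)/\sqrt t\big)^{\ep_0}\quad(d(y)\le\sqrt t).\label{holder}
\end{gather}
Under (R) we can take $\ep_0=1$, and ([LY, JLZ])
\begin{equation}\label{grad}
|\nabla_xp_t(x,y)|\le Ct^{-1/2}|B(x,\sqrt t)|^{-1}e^{-c\,d(x,y)^2/t}.
\end{equation}
Under (C) we have $|B(x,s)|\asymp s^n$. In both classes, $|B(x,1)|\ge c(1+d(x))^{-n}$ and $\ome(t)\ge ct^{-n/2}$ for $t\ge1$.

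\subsection{The heat part and the remainder}
As observed in [SW1], a uniform estimate of $u-P_th$ alone is too rough to locate hot spots. It becomes sufficient once the Laplacians of the difference are estimated too. The expansion in the next proof is a spectral version of that in [T].

\begin{prop}\label{decomp}
Assume {\rm(R)} or {\rm(C)}. For every $k\ge0$,
\begin{align}
\|\De^k(u-P_th)\|&\le C_kt^{-k-1}\ome(t),\label{d1}\\
\|\De^k(u-mp_t(o,\cdot))\|&\le C_kt^{-k-\ep_0/2}\ome(t).\label{d2}
\end{align}
In particular, $\|\De^ku\|\le C_kt^{-k}\ome(t)$.
\end{prop}

\begin{proof}
Put $L=-\De$. The solution of \eqref{DW} is $S_t(L)h+\pd_tS_t(L)f$, where
\[
S_t(\lambda)=\frac{e^{-t\mu}-e^{-t(1-\mu)}}{1-2\mu},\qquad\mu=\frac12-\sqrt{\frac14-\lambda}.
\]
For $\lambda\ge1/8$, both $S_t$ and $\pd_tS_t$ are $O(e^{-t/10})$. For $0\le\lambda\le1/8$, we have $\mu=\lambda+\lambda^2\mu_1(\lambda)$ with $\mu_1\ge0$ analytic. Apply Taylor's formula in the two variables $t\lambda^2$ and $\lambda$, and use $(t\lambda^2)^j\lambda^le^{-t\lambda}\le Ct^{-j-l}$. For any $N$, we get
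\[
u=P_th+\sum_{1\le j+l<N}t^jL^{2j+l}P_t(c_{jl}h+c_{jl}'f)+\mathcal R,
\]
where $\mathcal R$ is obtained from $h$ and $f$ by spectral multipliers of size $O(t^{-N})$. Since $f$ and $h$ lie in the domain of every power of $L$, we have $\|L^i\mathcal R\|_{L^2}\le C_it^{-N}$ for all $i$.

By \eqref{gauss}, $L^k$ applied to the sum is $O(t^{-k-1}\ome(t))$. The formula $(1+L)^{-n}=\Gamma(n)^{-1}\int_0^\infty s^{n-1}e^{-s}P_s\,ds$ and \eqref{gauss} give
\[
|L^k\mathcal R(x)|\le C|B(x,1)|^{-1/2}\|(1+L)^nL^k\mathcal R\|_{L^2}\le C(1+d(x))^{n/2}t^{-N}.
\]
With $N=n+k+1$, this proves \eqref{d1} for $d(x)\le2t$. For $d(x)>2t$, the solution vanishes by finite propagation speed, and \eqref{d1} follows from \eqref{gauss}. Finally, \eqref{d1} and \eqref{holder} imply \eqref{d2}.
\end{proof}

Since $u(o,t)\ge c\,\ome(t)>0$ and $u(\cdot,t)$ vanishes at infinity, $\cH(t)$ is non-empty and compact.

\section{Preliminary estimates}
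The three groups of estimates below concern non-negative curvature, the Poisson equation on a conical end, and the solution at distance $\sqrt t$. Their proofs are in Section \ref{proofs}.

\begin{lem}\label{quad}
Assume {\rm(R)}. Let $w$ be the sum of a constant and a function in the domain of $\De$. Suppose that $w$ is bounded and $\|\De w\|\le K$.
\begin{enumerate}
\item[$(1)$] For all $s>0$, we have $\|\nabla w\|\le C(s^{-1/2}\|w\|+s^{1/2}K)$.
\item[$(2)$] If $w\ge0=w(x_0)$, then $w(x)\le CKd(x,x_0)^2$ and $|\nabla w(x)|\le CKd(x,x_0)$.
\end{enumerate}
\end{lem}

\begin{notation}\label{notC}
In the rest of this section we assume (C).
\begin{itemize}
\item Lowering $\de$ if necessary, we assume $\de<2$. We extend $r$ to a smooth function $r\ge1$ on $M$ which is constant near $\pd M$. Points of the end are written $(r,\theta)$, and $\cC$ is the cone over $X$.
\item The {\it exponents} are the roots $\al_j\ge0$ of $\al_j(\al_j+n-2)=\lambda_j$, where $\lambda_j$ runs over the eigenvalues of $X$. Let $\al<\al'$ be the two smallest distinct positive exponents, and put $\sigma=\min\{\al,\de\}$. Note that $\al=1$ means $\lambda_1=n-1$, and $\al=2$ means $\lambda_1=2n$.
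\item Let $E\subset L^2(X)$ be the eigenspace of $\lambda_1$, with orthonormal basis $\{\phi_j\}$ and orthogonal projection $\Pi$.
\item Put $c_0^{-1}=2^{n-1}\Gamma(n/2)|X|$, $G=c_0t^{-n/2}e^{-r^2/4t}$, $v=u-mG$ and
\begin{equation}\label{F}
F=(\De-\pd_t)G=G\left(\frac{2n-\De r^2}{4t}+\frac{r^2(|\nabla r|^2-1)}{4t^2}\right).
\end{equation}
\end{itemize}
\end{notation}

By (C), for $t\ge1$,
\begin{equation}\label{Fest}
|F|+t|\pd_tF|\le Ct^{-n/2-1}r^{-\de}e^{-r^2/8t},\qquad\int_MG=1+O(t^{-\de/2}).
\end{equation}

\begin{lem}\label{elliptic}
Let $\be>0$ not be an exponent.
\begin{enumerate}
\item[$(1)$] If $|\Phi|\le r^{\be-2}$, then $\De w=\Phi$ has a solution with $|w|\le Cr^\be$.
\item[$(2)$] For $\phi\in E$, there is a unique harmonic function $H_\phi=r^\al\phi+o(r^\al)$ with $H_\phi(o)=0$. If $\be<\al'$, every harmonic function of size $O(r^\be)$ is a constant plus some $H_\phi$, and $\phi=0$ if $\be<\al$.
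\item[$(3)$] Let $\be<\al'$, and let $R$ be large. Suppose that $|w|\le A$ and $|\De w|\le AR^{-2}(r/R)^{\be-2}$ on $\{r\le2R\}$. Then
\[
w=w(o)+R^{-\al}H_\phi+O\big(A(r/R)^\be\big)\quad\text{on }\{r\le R\},
\]
where $\|\phi\|\le CA$, and $\phi=0$ if $\be<\al$. The constants do not depend on $R$, $A$ or $w$.
\end{enumerate}
\end{lem}

\begin{notation}\label{notPsi}
We define $\Psi\in E$ in two situations.
\begin{enumerate}
\item[(a)] Let $\de>\al$. Put $b_j=\lim_{t\to\infty}\int_MH_{\phi_j}(h-mG(\cdot,t))$. The limit exists, because by \eqref{Fest} the derivative of the integral is $m\int H_{\phi_j}F=O(t^{(\al-\de)/2-1})$. Set
\[
\Psi=\frac{|X|\,\Gamma(n/2)}{4^\al\,\Gamma(n/2+\al)\,m}\sum_jb_j\phi_j .
\]
\item[(b)] Let $\de<\min\{\al,2-\al\}$. Suppose that $|\nabla r|=1$ outside a compact set, and that $r^\de(n-1-r\De r)\to\psi(\theta)$ uniformly as $r\to\infty$. With $B$ the beta function, set
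\[
\Psi=\frac{\Gamma\big(\frac{n+\al-\de}2\big)\,B\big(\frac{\al-\de}2,\frac{2-\al-\de}2\big)}{2^{1+\al+\de}\,\Gamma(n/2+\al)}\,\Pi\psi .
\]
\end{enumerate}
In (a), $\Psi$ is a moment of the data. In (b), it does not depend on the data: it is a multiple of the first mode of the defect in the Laplacian comparison.
\end{notation}

\begin{lem}\label{outer}
If $\de\ne\al$, then
\[
\|v\|+t\|\De v+mF\|\le Ct^{-(n+\sigma)/2}.
\]
In the situations {\rm(a)} and {\rm(b)}, we also have
\[
\lim_{\xi\to0}\,\lim_{t\to\infty}\xi^{-\al}\,t^{(n+\sigma)/2}\,\Pi v(\xi\sqrt t,\cdot\,,t)=mc_0\Psi .
\]
\end{lem}

\section{Movement of the hot spots}

\subsection{Asymptotic behavior under non-negative Ricci curvature}

\begin{notation}
Assume (R). A {\it cone at infinity} $(Y,y_0)$ is a pointed measured Gromov--Hausdorff limit of $(M,R_k^{-1}d,|B(o,R_k)|^{-1}{\rm vol},o)$ with $R_k\to\infty$. If $M$ has Euclidean volume growth, that is, $|B(o,R)|\ge cR^n$, then $Y$ is a metric cone with vertex $y_0$ over a compact space $X$. We call $M$ {\it narrow} in either of two cases:
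\begin{itemize}
\item $M$ has Euclidean volume growth, and $\lambda_1(X)>2n$ for every cone at infinity;
\item every cone at infinity is a half-line with end point $y_0$.
\end{itemize}
\end{notation}

\begin{lem}\label{limit}
Let $(Y,y_0)$ be a cone at infinity, with heat kernel $p^Y_t$.
\begin{enumerate}
\item[$(1)$] If $M$ is narrow or has Euclidean volume growth, then $p^Y_1(y_0,\cdot)$ attains its maximum only at $y_0$.
\item[$(2)$] Let $M$ be narrow, and let $W$ be a locally Lipschitz function on $Y$ of at most quadratic growth. If $\De W=0$, then $W$ is constant. If $\De W=1$, then $W(y)>W(y_0)$ for $y\ne y_0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use (F2) and (F3) of Section \ref{facts}. Put $\rho=d(\cdot,y_0)$. With Euclidean volume growth, $p_1^Y(y_0,\cdot)$ is a multiple of $e^{-\rho^2/4}$. If $\lambda_1>2n$, all positive exponents exceed $2$, so harmonic functions of at most quadratic growth are constant. Hence $\De W=1$ forces $W=W(y_0)+\rho^2/2n$.

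On a half-line with measure $\varrho\,d\rho$, the equation $\De W=a$ with constant $a$ reads $\varrho W'=a\int_0^\rho\varrho$. This gives (2). The heat flow on a half-line preserves monotonicity, since two paths of the diffusion cannot cross without meeting. Hence $q(\rho,t)=p_t^Y(y_0,\rho)$ is non-increasing in $\rho$. If $q(\cdot,1)$ were constant near $0$, then $\pd_tq(0,1)=0$. But $\pd_tq(0,1)=-\int|\nabla q(\cdot,1/2)|^2<0$. This proves (1).
\end{proof}

\begin{lem}\label{liouville}
On a narrow $M$, harmonic functions of at most quadratic growth are constant.
\end{lem}

\begin{proof}
Suppose that $H$ is a non-constant one, and put $S(R)=\osc_{B(o,R)}H$. Let $R_k$ maximize $S(R)R^{-2-1/k}$ over $R\ge k$. In the metric $R_k^{-1}d$, the oscillation of $H_k=(H-H(o))/S(R_k)$ on the ball of radius $\rho$ equals $1$ for $\rho=1$ and is at most $\rho^{2+1/k}$ for $\rho\ge1$. Since $H_k$ is invariant under the heat flow, \eqref{grad} gives uniform local Lipschitz bounds. By (F1), a subsequence converges to a non-constant harmonic function of at most quadratic growth on a cone at infinity. This contradicts Lemma \ref{limit}.
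\end{proof}

\begin{thm}\label{thmR}
Assume {\rm(R)}.
\begin{enumerate}
\item[$(1)$] We have $\sup_{\cH(t)}d=O(\sqrt t)$.
\item[$(2)$] If $M$ has Euclidean volume growth, then $\sup_{\cH(t)}d=o(\sqrt t)$.
\item[$(3)$] If $M$ is narrow, then $\De V=1$ has a solution of at most quadratic growth, unique up to an additive constant. It attains its minimum. The set $\cH(t)$ stays bounded and approaches the minimum set of $V$.
\end{enumerate}
\end{thm}

\begin{proof}
If $x\in\cH(t)$, then $u(x,t)\ge u(o,t)$. By \eqref{d2},
\begin{equation}\label{near}
p_t(o,x)\ge p_t(o,o)-o(\ome(t)).
\end{equation}
Together with \eqref{gauss}, this gives (1). Next, let $t_k\to\infty$ and $x_k\in\cH(t_k)$, and rescale distances by $1/\sqrt{t_k}$. By (1) and (F1), along a subsequence $x_k$ converges to a point $y$ of a cone at infinity. By \eqref{near}, $p_1^Y(y_0,y)\ge p_1^Y(y_0,y_0)$. Lemma \ref{limit} (1) gives $y=y_0$. This proves (2), and also the same estimate for every narrow $M$.

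Now let $M$ be narrow, and put $\kappa(t)=-m\,\pd_tp_t(o,o)$. By \eqref{gauss} and reverse volume doubling, there is $A>1$ with $p_{At}(o,o)\le p_t(o,o)/2$ for all $t$. Since $p_t(o,o)$ is convex in $t$, it follows that $\kappa(t)\ge c\,\ome(t)/t$. Define
\[
U_t=\big(\max u(\cdot,t)-u(\cdot,t)\big)/\kappa(t).
\]
By \eqref{d2}, \eqref{holder} and \eqref{gauss},
\begin{equation}\label{one}
\|\De U_t\|\le C,\qquad|\De U_t(x)-1|\le C(1+d(x))/\sqrt t .
\end{equation}
Lemma \ref{quad} (2) shows that, for $x_t\in\cH(t)$,
\begin{equation}\label{two}
0\le U_t\le Cd(\cdot,x_t)^2,\qquad|\nabla U_t|\le Cd(\cdot,x_t).
\end{equation}

Suppose that $R_k=d(x_{t_k})\to\infty$ for some $t_k\to\infty$. We already know that $R_k=o(\sqrt{t_k})$. Consider $R_k^{-2}U_{t_k}$ in the metric $R_k^{-1}d$. By \eqref{one}, \eqref{two} and (F1), a subsequence converges to a function $W\ge0$ on a cone at infinity, with $\De W=1$ and at most quadratic growth. It vanishes at a point at distance $1$ from $y_0$. This contradicts Lemma \ref{limit} (2). Hence $\cH(t)$ stays bounded.

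By \eqref{one} and \eqref{two} again, every sequence of times tending to infinity has a subsequence along which $U_t$ converges locally uniformly on $M$. The limit $V$ has at most quadratic growth and satisfies $\De V=1$ and $\min V=0$. By Lemma \ref{liouville}, these properties determine $V$. So $U_t\to V$, and every limit point of hot spots is a zero of $V$.
\end{proof}

\subsection{Asymptotic behavior on a conical end}

\begin{thm}\label{thmC}
Assume {\rm(C)}, and use Notations \ref{notC} and \ref{notPsi}. If $\al+\de>2$, there is a solution $V$ of $\De V=1$, unique up to an additive constant, such that $V=r^2/2n+O(r^{\be_0})$ for some $\be_0<\min\{\al,2\}$.
\begin{enumerate}
\item[$(1)$] If $\al>1$ and $\al+\de>2$, then $\cH(t)$ approaches the minimum set of $V$.
\item[$(2)$] If $\al=1<\de$, then $\cH(t)$ approaches the minimum set of $V-\frac2nH_\Psi$.
\item[$(3)$] Suppose that $\al<\min\{1,\de\}$ or $\de<\min\{\al,2-\al\}$. Then $\sup_{\cH(t)}r=O(t^\gamma)$, where
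\[
\gamma=\frac12-\frac{\sigma}{2(2-\al)}\in\Big(0,\frac12\Big).
\]
If $\Psi$ is defined and non-zero, then, uniformly for $(r,\theta)\in\cH(t)$,
\[
t^{-\gamma}r\to(2\al\max\Psi)^{1/(2-\al)}>0,\qquad\Psi(\theta)\to\max\Psi .
\]
\end{enumerate}
\end{thm}

\begin{proof}
If $\al+\de>2$, choose $\be_0\in(2-\de,\min\{\al,2\})$. Since $1-\De r^2/2n=O(r^{-\de})$, Lemma \ref{elliptic} (1) gives $V_1=O(r^{\be_0})$ such that $V=r^2/2n+V_1$ solves $\De V=1$. Uniqueness follows from Lemma \ref{elliptic} (2).

In case (1) we may lower $\de$ so that $2-\al<\de<\al$, and we make the choice of $\be_0$ afterwards. Then $\de\ne\al$ in all cases. Lemma \ref{outer} gives $u=mG+O(t^{-(n+\sigma)/2})$, so
\begin{equation}\label{rough}
r^2\le Ct^{1-\sigma/2}\quad\text{on }\cH(t).
\end{equation}

(1) and (2). Put $\kappa=\frac n2mc_0t^{-n/2-1}$ and $w=v+\kappa V_1$. By \eqref{F}, we have $mF-\kappa\De V_1=O(t^{-n/2-2}r^{2-\de})$. Hence, by Lemma \ref{outer}, on $\{r\le2\sqrt t\}$,
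\[
|\De w|\le Ct^{-(n+\sigma)/2-1},\qquad|w|\le Ct^{-n/2}\big(t^{-\sigma/2}+t^{\be_0/2-1}\big).
\]
We apply Lemma \ref{elliptic} (3) with $R=\sqrt t$.

In case (1), we have $\sigma=\de>2-\be_0$. Take $A=Ct^{-n/2-1+\be_0/2}$ and $\be\in(\be_0,\min\{\al,2\})$. The result is $w-w(o)=o(\kappa)r^\be$.

In case (2), we have $\sigma=1>\be_0$. Take $A=Ct^{-(n+1)/2}$ and $\be\in(1,\min\{2,\al'\})$. The result is
\[
w-w(o)=t^{-n/2-1}\big(H_{\phi(t)}+O(t^{(1-\be)/2}r^\be)\big)
\]
with $\phi(t)$ bounded in $E$. Apply $\Pi$ on $\{r=\xi\sqrt t\}$, where $\kappa V_1=o(A)$. Letting $t\to\infty$ and then $\xi\to0$, we obtain $\phi(t)\to mc_0\Psi$ from Lemma \ref{outer}.

Let $Z=V$ in case (1) and $Z=V-\frac2nH_\Psi$ in case (2). We have $u=mG-\kappa V_1+w$ and $mG=mc_0t^{-n/2}-\kappa(r^2/2n)(1+O(r^2/t))$. Therefore, uniformly in the region \eqref{rough},
\begin{equation}\label{prof1}
\frac{u(o,t)-u(x,t)}\kappa=Z(x)-Z(o)+o(1)\,r^2 .
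\end{equation}
Since $Z\sim r^2/2n$ at infinity, hot spots stay bounded, and their limit points minimize $Z$.

(3) Here $\al+\sigma<2$. Choose $\be\in(\al,\min\{\al',2-\sigma\})$. By Lemma \ref{outer} and \eqref{Fest}, we have $|\De v|\le Ct^{-n/2-1}r^{-\sigma}$ on $\{r\le2\sqrt t\}$. So Lemma \ref{elliptic} (3) applies to $v$ with $R=\sqrt t$ and $A=Ct^{-(n+\sigma)/2}$. For $r\le\sqrt t$, it gives
\begin{equation}\label{prof2}
\frac{u(x,t)-u(o,t)}{mc_0t^{-n/2}}=e^{-r^2/4t}-1+O(t^{-1})+t^{-\sigma/2}\Big(t^{-\al/2}H_{\phi(t)}+O\big((r/\sqrt t)^\be\big)\Big),
\end{equation}
with $\phi(t)$ bounded in $E$. If $\Psi$ is defined, projecting as above shows that $\phi(t)\to\Psi$.

The number $\rho=t^\gamma$ satisfies $\rho^2/t=t^{-\sigma/2}(\rho/\sqrt t)^\al$. At a hot spot, the left side of \eqref{prof2} is non-negative. Thus $r^2/t\le Ct^{-1}+Ct^{-\sigma/2}(r/\sqrt t)^\al$, and so $r\le C\rho$.

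Finally, suppose that $\Psi$ is defined, and put $\xi=r/\rho$. After division by $\rho^2/t$, the right side of \eqref{prof2} converges uniformly for bounded $\xi$ to
\begin{equation}\label{prof3}
-\xi^2/4+\xi^\al\Psi(\theta).
\end{equation}
A non-zero $\Psi\in E$ has mean zero, so $\max\Psi>0$. The function \eqref{prof3} is then maximal exactly where $\Psi(\theta)=\max\Psi$ and $\xi^{2-\al}=2\al\max\Psi$.
\end{proof}

\subsection{Uniqueness of a hot spot}

\begin{prop}\label{unique}
In each of the following cases, $\cH(t)$ is a single point for large $t$.
\begin{enumerate}
\item[$(1)$] In Theorem \ref{thmR} $(3)$ or Theorem \ref{thmC} $(1)$, $(2)$, the limit function has exactly one minimum point, which is interior and non-degenerate.
\item[$(2)$] In Theorem \ref{thmC} $(3)$, $\Psi$ has exactly one maximum point, which is non-degenerate.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{decomp}, all iterated Laplacians of $U_t$ and of the left side of \eqref{prof1} are bounded. The same holds for the left side of \eqref{prof2} divided by $\rho^2/t$, in the metric $\rho^{-1}d$. By elliptic regularity, the convergence in the proofs above holds in $C^2$ on compact sets (up to $\pd M$ in the first two cases, and away from the vertex in the last).

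In case (2), the Hessian of \eqref{prof3} at its maximum has diagonal blocks $(\al-2)/2$ and $\xi^\al\nabla^2\Psi$, and no mixed terms. So in both cases the limit has a definite Hessian at its only extremum. The approximating functions then have at most one critical point nearby.
\end{proof}

\subsection{Escape of hot spots under positive curvature}
Let $(r,\theta)$ be polar coordinates on $\R^n$ centered at $o$. Let $d\theta^2$ be the metric of the unit sphere, and $\theta_1$ the first coordinate function on it.

\begin{lem}\label{curv}
Let $a$ be a smooth odd function with $a'(0)=1$, $a'''(0)<0$, $a'\ge1/2$ and $0<-ra''\le C_0$ for $r>0$. Let $e$ be smooth, vanish on $[0,1]$, and satisfy
\begin{equation}\label{small}
r^{-2}|e|+r^{-1}|e'|+|e''|\le\ep|a''| .
\end{equation}
If $\ep$ is small in terms of $n$, $C_0$ and $a'(1)$, then $dr^2+(a(r)+e(r)\theta_1)^2d\theta^2$ is a complete metric of positive sectional curvature on $\R^n$.
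\end{lem}

\begin{proof}
For $r\le1$, the metric is rotationally symmetric, with curvatures $-a''/a$ and $(1-a'^2)/a^2$. They are positive, also at the origin.

For $r\ge1$, put $\varphi=a+e\theta_1\asymp r$. The level sets of $r$ are umbilic, with principal curvature $\varphi_r/\varphi$. Split the curvature operator according to radial and tangential two-vectors.
\begin{itemize}
\item The radial block is $-\varphi_{rr}/\varphi\ge c|a''|/r$.
\item By the Codazzi equation, the mixed block is $O(\varphi^{-1}|\nabla_\theta(\varphi_r/\varphi)|)=O(\ep|a''|/r)$.
\item By the Gauss equation, the tangential block is $\varphi^{-2}(1-a'^2+O(\ep))\ge cr^{-2}\ge c'|a''|/r$.
\end{itemize}
The operator is therefore positive definite for small $\ep$. For $n=2$, only the first block occurs.
\end{proof}

\begin{ex}\label{ex1}
Let $n-1<\lambda<2n$ and $0<\gamma<1/2$. The sphere $X$ of radius $\ell=\sqrt{(n-1)/\lambda}\in(1/2,1)$ has $\lambda_1=\lambda$, so $1<\al<2$. Put $\de=(1-2\gamma)(2-\al)$, so that $\de<2-\al<1<\al$. Let
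\[
a(r)=\int_0^r\big(\ell+(1-\ell)(1+s^2)^{-\de/2}\big)\,ds .
\]
Let $e$ vanish on $[0,1]$ and equal $\eta r^{1-\de}$ for $r\ge2$, with $\eta>0$. Since $|a''|\asymp r^{-1-\de}$ for $r\ge1$, a small multiple of any such $e$ satisfies \eqref{small}.

The resulting metric has positive sectional curvature and satisfies (C) with cross-section $X$ and rate $\de$. Moreover, $|\nabla r|=1$ and
\[
r^\de(n-1-r\De r)=(n-1)r^\de\Big(1-\frac{r\varphi_r}\varphi\Big)\to\frac{(n-1)\de}\ell\Big(\frac{1-\ell}{1-\de}+\eta\theta_1\Big).
\]
Thus $\Psi$ is a positive multiple of $\theta_1$. By Theorem \ref{thmC} (3) and Proposition \ref{unique}, every solution with $m>0$ has exactly one hot spot for large $t$. Its distance from $o$ is asymptotic to $C_*t^\gamma$, and its direction tends to $\theta_1=1$. The constant $C_*>0$ is the same for all data and for both equations.
\end{ex}

\begin{ex}\label{ex2}
We construct a metric of positive sectional curvature with $\lambda_1=2n$, and times $t_k\to\infty$, such that $\inf_{\cH(t_k)}d\to\infty$ for every solution with $m>0$.

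We first give a criterion which does not involve the data. Under (R), put
\[
\Theta(t)=t\,\ome(t)^{-1}\osc_{B(o,1)}p_t(o,\cdot).
\]
By \eqref{d2} with $\ep_0=1$ and Lemma \ref{quad} (1), we have $\|\nabla(u-mp_t(o,\cdot))\|\le C\ome(t)/t$. Hence
\[
m\Theta(t)=t\,\ome(t)^{-1}\osc_{B(o,1)}u+O(1).
\]
Applying Lemma \ref{quad} (2) to $\max u-u$, we get $\Theta(t)\le C(1+d(x))$ for $x\in\cH(t)$. So it suffices to arrange that $\Theta(t_k)\to\infty$. On the other hand, if Theorem \ref{thmC} (3) applies as well and $\Psi\ne0$, then $\Theta(t)\to\infty$. This follows from \eqref{prof2}, because $\al+\sigma<2$ and, by unique continuation, $H_\Psi$ is not constant on $B(o,1)$.

Choose $1>\ell_0>\ell_1>\cdots$ with limit $\ell_*=\sqrt{(n-1)/2n}$. Let $\al^{(k)}\in(1,2)$ be the first positive exponent of the sphere of radius $\ell_k$. Choose strictly decreasing numbers $\de_k\in(0,2-\al^{(k)})$. Let $(a_0,e_0)$ be as in Example \ref{ex1}, with parameters $\ell_0$ and $\de_0$. Let $\zeta$ be smooth and non-decreasing, with $\zeta(s)=0$ for $s\le0$ and $\zeta(s)=s$ for $s\ge1/2$. Given $R_k\ge k$, define $a_k$ on $[0,\infty)$ by $a_k(0)=0$ and
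\[
a_k'(r)=a_{k-1}'(r)-(\ell_{k-1}-\ell_k)\,\zeta\big(1-(r/R_k)^{-\de_k}\big).
\]
For large $r$, the non-negative function $a_{k-1}''-a_k''$ is a positive multiple of $r^{-1-\de_k}$. So we can choose $e_k-e_{k-1}$ to vanish on $[0,R_k]$, to be a positive multiple of $r^{1-\de_k}$ for large $r$, and to satisfy \eqref{small} with $|a''|$ replaced by $a_{k-1}''-a_k''$.

The pairs $(a_k,e_k)$ and their limit then satisfy Lemma \ref{curv}, with one $C_0$, one $a'(1)$ and one $\ep$. Let $M_k$ and $M$ be the corresponding manifolds. As in Example \ref{ex1}, $M_k$ is in situation (b) with rate $\de_k$ and $\Psi\ne0$. Hence there is $t_k\ge k$ with $\Theta(t_k)>k$ on $M_k$.

Now choose $R_{k+1}>R_k$ so large that this inequality persists on every manifold of non-negative Ricci curvature which agrees with $M_k$ on $B(o,R_{k+1})$. This is possible by the maximum principle. Indeed, $p_{t_k}(o,\cdot)$ differs from the Dirichlet kernel of that ball by at most
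\[
\sup\{p_s(o,y)\mid s\le t_k,\ d(y)=R_{k+1}\},
\]
which is small by \eqref{gauss}, whose constants here depend only on $n$.

Thus $\Theta(t_k)>k$ on $M$ for all $k$. The limit pair satisfies $a/r\to\ell_*$ and $|e|/r\le\ep r|a''|\to0$. So the cone at infinity of $M$ is the cone over the sphere of radius $\ell_*$, for which $\lambda_1=2n$.
\end{ex}

\section{Application to surfaces and unbounded domains}

\begin{cor}\label{surf}
Let $M$ be a complete non-compact surface without boundary, with non-negative curvature and total curvature $\tau\in(0,2\pi]$. If $\tau>\pi$, then hot spots stay bounded and approach a set independent of the data. For every $\tau\in(0,\pi]$, there is such a surface on which the hot spots of every solution with $m>0$ are unbounded.
\end{cor}

\begin{proof}
The cone at infinity is the flat cone of angle $2\pi-\tau$ if $\tau<2\pi$, and a half-line if $\tau=2\pi$ ([SST]). In the first case, $\lambda_1=(1-\tau/2\pi)^{-2}$, which exceeds $4$ exactly when $\tau>\pi$. Apply Theorem \ref{thmR} and Examples \ref{ex1} and \ref{ex2}.
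\end{proof}

In the same way, Theorem \ref{thmR} (3) applies to every smooth convex domain whose recession cone is a half-line. It also applies in the plane when the recession cone is a sector of angle less than $\pi/2$.

\begin{cor}\label{ext}
Let $M\subset\R^n$ be the connected complement of a bounded open set with smooth boundary. Let $Y=(Y_1,\dots,Y_n)$ and $Q$ solve the Neumann problems
\[
\De Y=0,\quad Y=x+o(1),\qquad\qquad\De Q=2n,\quad Q=|x|^2+o(|x|).
\]
Put $m_h=m^{-1}\int_MhY$. Then $\cH(t)$ approaches the minimum set of $Q-2m_h\cdot Y$.
\end{cor}

\begin{proof}
We have $\al=1$, and we may take any $\de\in(1,2)$. Let $\phi_j=(n/|X|)^{1/2}\theta_j$. By the expansion in spherical harmonics, $H_{\phi_j}$ equals $(n/|X|)^{1/2}Y_j$ up to a constant; there is no logarithmic term for $n=2$, since the flux vanishes. Since $\int Y_jG\to0$ and $\int G\to1$, we get $b_j=(n/|X|)^{1/2}\int hY_j$. Hence $2n(V-\frac2nH_\Psi)=Q-2m_h\cdot Y$ up to a constant. Apply Theorem \ref{thmC} (2).
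\end{proof}

Without an obstacle, the minimum point is the centroid, as in [CK, SW1]. Outside the unit ball, $Y=(1+|x|^{-n}/(n-1))x$. For $m_h\ne0$ the minimum point is then $\max\{1,|m_h|\}\,m_h/|m_h|$, as in [I1].

\begin{cor}\label{trunc}
Let $M=[1,\infty)\times X$ with the cone metric.
\begin{enumerate}
\item[$(1)$] If $\lambda_1>n-1$, then $\cH(t)\subset\pd M$ for large $t$.
\item[$(2)$] If $\lambda_1=n-1$, then $\cH(t)$ approaches the set where $\Psi(\theta)=\max\Psi$ and $r=\max\{1,2\max\Psi\}$.
\item[$(3)$] If $\lambda_1<n-1$ and $\Psi\ne0$, then hot spots escape at the rate $t^{(1-\al)/(2-\al)}$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{thmC} with $\de$ close to $2$. The function $V$ is radial, with $V'=(r-r^{1-n})/n$. In (1), hot spots therefore approach $\pd M$. We have $V''(1)=1$, the convergence \eqref{prof1} holds in $C^2$ up to the boundary, and $\pd_ru=0$ on $\pd M$. So $\pd_ru<0$ for $1<r<1+\ep$ and large $t$, with $\ep>0$ fixed, which proves (1). In (2), $H_\Psi=(r+r^{1-n}/(n-1))\Psi$ up to a constant, and the radial derivative of $V-\frac2nH_\Psi$ is $(1-r^{-n})(r-2\Psi)/n$. The last assertion is Theorem \ref{thmC} (3).
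\end{proof}

\section{Appendices}

\subsection{Proofs of the preliminary estimates}\label{proofs}

\begin{proof}[Proof of Lemma \ref{quad}]
We have $w=P_sw-\int_0^sP_\tau\De w\,d\tau$. By \eqref{grad}, $\|\nabla P_\tau\Phi\|\le C\tau^{-1/2}\|\Phi\|$ for bounded $\Phi$. This gives (1).

In (2), the same identity gives $P_sw(x_0)\le Ks$ for all $s$. Take $s=d(x,x_0)^2$. By \eqref{gauss} and \eqref{grad},
\[
p_s(x,\cdot)+\sqrt s\,|\nabla_xp_s(x,\cdot)|\le Cp_{Cs}(x_0,\cdot).
\]
Since $w\ge0$, it follows that $P_sw(x)+\sqrt s\,|\nabla P_sw(x)|\le CKs$. Inserting this into the identity proves (2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{elliptic}]
Assertions (1) and (2) belong to the standard weighted theory ([LM], [CoH, Section 2]). We include the argument, in order to cover $n=2$ and a boundary. Let $C^{k,1/2}_\be$ be the H\"older space with scale-invariant norm and weight $r^{-\be}$. On the whole cone, $\De_\cC:C^{2,1/2}_\be\to C^{0,1/2}_{\be-2}$ is an isomorphism when $\be>0$ is not an exponent ([MP]).

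(1) Solve Dirichlet problems on dyadic annuli, cut off the solutions and add them. This reduces the problem to $\Phi\in C^{0,1/2}_{\be-2}$ on the end. Let $\chi$ be a smooth function which vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. For large $R$, the operator $\De_\cC+\chi(r/R)(\De-\De_\cC)$ is still an isomorphism. This solves the equation outside a compact set. For the remaining bounded and compactly supported $\Phi$, take
\[
w=-\int_0^\infty\big(P_s\Phi-P_s\Phi(o)\big)\,ds .
\]
By \eqref{gauss} and \eqref{holder}, the integral converges and $w=O(\log 2r)$.

(2) On the end, $\De(r^\al\phi)=O(r^{\al-\de-2})$. So (1), with a weight slightly smaller than $\al$, gives $H_\phi$.

Let $H=O(r^\be)$ be harmonic. Then $\De_\cC H\in C^{0,1/2}_{\be-\de-2}$ on the end. Take $\be'\in(\max\{\be-\de,0\},\be)$, not an exponent. Subtract from $H$ a solution of this equation in $C^{2,1/2}_{\be'}$, and separate variables. We find that $H$ is $O(r^{\be'})$ plus homogeneous harmonic functions of the cone with degrees in $(\be',\be)$.

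If $\be<\al'$, the only possible degree is $\al$, and we remove that term by subtracting some $H_\phi$. After finitely many steps, what is left is $O(r^\ep)$ with $\ep>0$ as small as we wish. It is therefore constant, by the scale-invariant H\"older estimate. This also proves the uniqueness of $H_\phi$.

(3) Let $\chi_R$ be a standard cut-off, equal to $1$ for $r\le R$ and to $0$ for $r\ge3R/2$. Interior estimates give $|\nabla w|\le CA/R$ on the support of $\nabla\chi_R$. Thus $|\De(\chi_Rw)|\le CAR^{-\be}r^{\be-2}$ on $M$. By (1) and (2),
\[
\chi_Rw=w_1+{\rm const}+R^{-\al}H_\phi,\qquad|w_1|\le CA(r/R)^\be .
\]
The oscillation of $R^{-\al}H_\phi$ on $\{r=R\}$ is at most $CA$. Since $\phi$ has mean zero, $\|\phi\|\le CA$. Evaluating at $o$ identifies the constant up to $O(AR^{-\be})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{outer}]
Since $\sigma<2$, by \eqref{d1} it suffices to treat $u=P_th$. Then $(\pd_t-\De)v=mF$. Splitting $M$ at $r=\sqrt\tau$ and using \eqref{gauss}, we see that
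\begin{equation}\label{Pr}
\|P_\tau r^{-\de}\|\le C\tau^{-\de/2}.
\end{equation}

{\it Step 1: the bounds.} Choose $\be$ with $\sigma<\be<\min\{2,\al',\max\{\al,\de\}\}$. Apply Lemma \ref{elliptic} (3) to $p_t(x,\cdot)$, with $R=\sqrt t$ and $A=Ct^{-n/2}$. We obtain
\begin{equation}\label{K}
p_t(x,y)=K(x,y)+O\big(t^{-(n+\be)/2}r(y)^\be\big),
\end{equation}
where
\[
K(x,y)=p_t(x,o)+\sum_jq_j(x,t)H_{\phi_j}(y),\qquad|q_j|\le Ct^{-(n+\al)/2}.
\]
The sum is absent if $\de<\al$. The estimate \eqref{K} holds for all $x$ and $y$, being trivial for $r(y)>\sqrt t$. Since $|p_{t-s}-p_t|\le Cst^{-n/2-1}$ for $s\le t/2$, we get
\[
|p_{t-s}(x,y)-K(x,y)|\le Ct^{-(n+\be)/2}\big(r(y)^2+s\big)^{\be/2}\qquad(1\le s\le t/2).
\]

The function $K(x,\cdot)$ is harmonic. Hence Duhamel's formula from time $1$ can be written as
\[
v(x,t)=\int K(x,y)v(y,t/2)\,dy+\cE_1+\cE_2+\cE_3,
\]
where
\begin{gather*}
\cE_1=\int(p_{t-1}-K)(x,y)\,v(y,1)\,dy,\qquad\cE_3=m\int_{t/2}^tP_{t-s}F(\cdot,s)(x)\,ds,\\
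\cE_2=m\int_1^{t/2}\!\!\int(p_{t-s}-K)(x,y)F(y,s)\,dy\,ds .
\end{gather*}
We have $\cE_1=O(t^{-(n+\be)/2})$, because $v(\cdot,1)$ has Gaussian decay. By \eqref{Fest}, the inner integral in $\cE_2$ is $O(t^{-(n+\be)/2}s^{(\be-\de)/2-1})$. By \eqref{Fest} and \eqref{Pr}, the integrand of $\cE_3$ is $O(t^{-n/2-1}(t-s)^{-\de/2})$. Also, $\int v(\cdot,t/2)=O(t^{-\de/2})$.

If $\de<\al$, then $\be>\de$, and all terms are $O(t^{-(n+\de)/2})$. If $\de>\al$, then $\al<\be<\de$ and $\int H_{\phi_j}v(\cdot,t/2)\to b_j$. Therefore
\begin{equation}\label{vq}
v(x,t)=\sum_jb_jq_j(x,t)+o(t^{-(n+\al)/2}).
\end{equation}
In both cases, $\|v\|\le Ct^{-(n+\sigma)/2}$. Next,
\[
\De v+mF=\pd_tv=\De P_{t/2}v(\cdot,t/2)+mP_{t/2}F(\cdot,t/2)+m\int_{t/2}^tP_{t-s}\pd_sF(\cdot,s)\,ds .
\]
Each term is $O(t^{-(n+\sigma)/2-1})$, by \eqref{gauss}, \eqref{Fest} and \eqref{Pr}.

{\it Step 2: the limit in situation {\rm(a)}.} We use the kernel $k_s$ and the constant $c_1$ of (F4). In \eqref{K}, take $x=(\xi\sqrt t,\theta)$ and $y=(\eta\sqrt t,\theta')$, and integrate against $\phi_j(\theta')$. Letting $t\to\infty$ and then $\eta\to0$, we get
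\[
t^{(n+\al)/2}q_j(x,t)\to c_1\xi^\al e^{-\xi^2/4}\phi_j(\theta).
\]
By \eqref{vq}, the required double limit is $c_1\sum_jb_j\phi_j=mc_0\Psi$.

{\it Step 3: the limit in situation {\rm(b)}.} On the end, \eqref{F} becomes $F=G(n-1-r\De r)/2t$. Hence
\[
t^{(n+\de)/2+1}F(\eta\sqrt t,\theta,st)\to\tfrac12c_0s^{-n/2-1}e^{-\eta^2/4s}\eta^{-\de}\psi(\theta).
\]
The bounds in Step 1 allow dominated convergence in the rescaled $\cE_2$ and $\cE_3$, and $\cE_1$ is negligible. The limit of $t^{n/2}p_t((\xi\sqrt t,\theta),o)$ does not depend on $\theta$, so $\Pi$ removes the terms containing $K$. Thus
\[
t^{(n+\de)/2}\Pi v(\xi\sqrt t,\cdot,t)\to\frac{mc_0}2\,\Pi\psi\int_0^1\!\!\int_0^\infty k_{1-s}(\xi,\eta)\,s^{-n/2-1}e^{-\eta^2/4s}\eta^{n-1-\de}\,d\eta\,ds .
\]

By the bound for the integrand of $\cE_3$, the range $1-s<\xi^2$ contributes $O(\xi^{2-\de})=o(\xi^\al)$. In the remaining range, divide by $\xi^\al$ and let $\xi\to0$, using \eqref{k2} for domination. With $N=n+\al-\de$, the double integral gives
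\begin{multline*}
c_1\int_0^1(1-s)^{-n/2-\al}s^{-n/2-1}\int_0^\infty\eta^{N-1}\exp\Big(-\frac{\eta^2}{4s(1-s)}\Big)d\eta\,ds\\
=c_12^{N-1}\Gamma(N/2)\,B\Big(\frac{\al-\de}2,\frac{2-\al-\de}2\Big).
\end{multline*}
This is finite because $\de<\min\{\al,2-\al\}$, and the same computation shows that the dominating function is integrable. Inserting the value of $c_1$ yields $mc_0\Psi$.
\end{proof}

\subsection{Properties of cones at infinity}\label{facts}
The spaces in class (R) and their cones at infinity are ${\rm RCD}(0,n)$ spaces. We use the following facts.
\begin{enumerate}
\item[(F1)] Under (R), every sequence $R_k\to\infty$ has a subsequence giving a cone at infinity, and the rescaled heat kernels converge locally uniformly ([AHT, Theorem 3.3]). Suppose that functions $w_k$ on the rescaled spaces are locally uniformly bounded and Lipschitz, and that $\De w_k$ tends locally uniformly to a constant $a$. Then a subsequence converges locally uniformly to a weak solution of $\De w=a$ ([AH, Theorem 4.4]; see also [D, X]).
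\item[(F2)] With Euclidean volume growth, each cone at infinity is a metric cone with the conical measure ([CC]). On it, $\De\rho^2=2n$, and the heat kernel from the vertex is a multiple of $t^{-n/2}e^{-\rho^2/4t}$. Harmonic functions are series in $\rho^{\al_j}$ times eigenfunctions of the cross-section ([D]). For convex domains, the cone is the recession cone, and these facts are classical.
\item[(F3)] If a cone at infinity is a half-line, its measure has a positive continuous density on the interior and no atom at the end point ([KL]).
\item[(F4)] Let $p^\cC_s$ be the heat kernel of the cone over a closed manifold $X$, and put $\nu=\al+n/2-1$. For $\phi\in E$ ([Ch]),
\begin{gather*}
\int_Xp_s^\cC((\xi,\theta),(\eta,\theta'))\phi(\theta')\,d\theta'=k_s(\xi,\eta)\phi(\theta),\\
k_s(\xi,\eta)=\frac{(\xi\eta)^{1-n/2}}{2s}e^{-(\xi^2+\eta^2)/4s}I_\nu\Big(\frac{\xi\eta}{2s}\Big).
\end{gather*}
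The kernel $k_s$ is symmetric. The power series of the modified Bessel function $I_\nu$ gives
\[
\lim_{\xi\to0}\xi^{-\al}k_s(\xi,\eta)=c_1s^{-n/2-\al}\eta^\al e^{-\eta^2/4s},\qquad c_1^{-1}=2^{n-1+2\al}\Gamma(n/2+\al).
\]
The inequality $I_\nu(z)\le Cz^\nu e^z$ gives
\begin{equation}\label{k2}
k_s(\xi,\eta)\le Cs^{-n/2-\al}(\xi\eta)^\al e^{-\eta^2/8s}\qquad(\xi^2\le s).
\end{equation}

Under (C), the rescaled kernels $t^{n/2}p_{st}((\xi\sqrt t,\theta),(\eta\sqrt t,\theta'))$ converge locally uniformly to $p_s^\cC$. Indeed, they are precompact by the Gaussian and H\"older estimates. Every limit is a non-negative fundamental solution of mass one on the cone without its vertex, so it dominates the minimal one. The vertex has zero capacity for $n\ge2$, so the minimal solution is $p_s^\cC$ and has mass one. Hence the two coincide. By \eqref{holder}, we also have $t^{n/2}p_t((\xi\sqrt t,\theta),o)\to c_0e^{-\xi^2/4}$.
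\end{enumerate}

\end{document}
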